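\documentclass[reqno, a4paper]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true,linkcolor=blue, citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hp}{\mathbb{H}^+}
\newcommand{\pd}{\partial}
\newcommand{\od}{\,\mathrm{d}}

\title[Homeomorphic Sobolev extensions by averaging]{Homeomorphic Sobolev extensions onto Jordan domains by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46E35; secondary: 30C62.}
\keywords{Sobolev homeomorphism, hyperbolic metric, Beurling--Ahlfors extension}

\begin{document}

\begin{abstract}
Suppose that the hyperbolic distance to a fixed point of a Jordan domain is integrable to a power $q>1$. Bouchala, J\"a\"askel\"ainen, Koskela, Xu and Zhou proved that every homeomorphism of the unit circle onto the boundary then extends to a homeomorphism of the disk of class $W^{1,p}$, $1\le p<2$.

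We give a short proof from first principles. The extension is explicit: it is the Riemann map composed with a Beurling--Ahlfors extension whose kernel depends only on $q$. We also give an elementary example showing that $q=1$ does not suffice.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\C$ be a bounded Jordan domain and let $\varphi\colon\pd\D\to\pd\Omega$ be a homeomorphism. The Jordan--Schoenflies theorem provides a homeomorphism $\overline{\D}\to\overline{\Omega}$ with boundary values $\varphi$, but it says nothing about derivatives. We are concerned with domains for which every $\varphi$ has such an extension in the Sobolev class $W^{1,p}(\D,\C)$.

For $\Omega=\D$, Verchota \cite{V} showed that the harmonic extension does the job when $p<2$, and that $p=2$ is out of reach. For general $\Omega$ even $p=1$ may be impossible; see Zhang \cite{Zhang} and Koski and Onninen \cite{KO23}. Bouchala, J\"a\"askel\"ainen, Koskela, Xu and Zhou found a sufficient condition in terms of the hyperbolic distance $h_\Omega$.

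\begin{theorem}[{\cite[Theorem 1.2]{BJKXZ}}]\label{main}
Suppose that a Jordan domain $\Omega$ satisfies
\begin{equation}\label{hyp}
\int_\Omega h_\Omega(z,z_0)^q\od z<\infty
\end{equation}
for some $z_0\in\Omega$ and $1<q<\infty$. Then every homeomorphism $\varphi\colon\pd\D\to\pd\Omega$ extends to a homeomorphism $\Phi\colon\overline{\D}\to\overline{\Omega}$ that belongs to $W^{1,p}(\D,\C)$ for all $1\le p<2$.
\end{theorem}

The purpose of this note is to prove Theorem \ref{main} by writing down $\Phi$ and differentiating it. The same authors showed that their condition is optimal, using a tree-like domain built over a Cantor set. We reprove this too, with a domain lying between two explicit graphs.

\begin{theorem}[{\cite[Theorem 1.3]{BJKXZ}}]\label{counter}
For some Jordan domain $\Omega$ satisfying \eqref{hyp} with $q=1$, and some homeomorphism $\varphi\colon\pd\D\to\pd\Omega$, no homeomorphic extension of $\varphi$ belongs to $W^{1,1}(\D,\C)$.
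\end{theorem}

Before \cite{BJKXZ}, the conclusion of Theorem \ref{main} was known for rectifiable boundaries \cite{KO21} and for John disks \cite{KKO}. The proof in \cite{BJKXZ} has two parts. The lengths of a dyadic family of hyperbolic geodesics are estimated with the Koebe distortion theorem. The homeomorphism is then supplied by a theorem of Koski and Onninen \cite[Theorem 3.1]{KO23}, which builds it from such a family of crosscuts. Zhou \cite{Zhou} follows the same route for more general functions of $h_\Omega$. The boundary maps that have a homeomorphic $W^{1,p}$-extension have since been characterized, for $p>1$ by Koski, Onninen and Xu \cite{KOX}, again through a dyadic system of geodesics, and for $p=1$ by Koskela, Li, Zhou and Zhu \cite{KLZZ}.

The proof below needs none of these extension theorems, and it involves no crosscuts, dyadic decomposition or distortion theorem. From function theory it uses only the Riemann map, its extension to the boundary, and the mean value inequality. As in \cite{KKO,KLZZ}, we compose the Riemann map with a self-map of the disk; in \cite{KLZZ} this self-map is made from mollifications of the boundary values. We use the averaging formula of Beurling and Ahlfors \cite{BA}, carried to the disk by the exponential map as in Krzy\.z \cite{Kr}. Changing the kernel in that formula is an old idea as well; see \cite{Le,FKP}. What appears to be new is the choice of the kernel, which comes from a differential equation dictated by \eqref{hyp}. This choice gives a pointwise derivative bound, Lemma \ref{key}, for arbitrary boundary homeomorphisms. The Sobolev estimate then follows by a substitution in one variable.

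\section{Extension by averaging, Theorem \ref{main}}

We write $\Hp$ for the upper half plane and $|DF|$ for the Hilbert--Schmidt norm of the differential of $F$. The hyperbolic density of $\D$ is $2/(1-|z|^2)$.

Fix $q>1$ and put
\[
\omega(s)=\Bigl(1+\frac1q\log^+\frac1s\Bigr)^q,\qquad s>0.
\]
This weight is nonincreasing. On the other hand $s\,\omega(s)$ is nondecreasing, since its derivative on $(0,1)$ is $\omega-\omega^{1-1/q}\ge0$. Considering $s\ge v$ and $s\le v$ separately, we get
\begin{equation}\label{weight}
s\,\omega(s)\le (s+v)\,\omega(v)\qquad\text{for all } s,v>0.
\end{equation}
Next let
\[
K(t)=\exp\Bigl(q-q(1-t)^{-\frac1{q-1}}\Bigr)\qquad\text{for }0\le t<1,
\]
and set $K=1$ on $(-\infty,0)$ and $K=0$ on $[1,\infty)$. Then $K$ is Lipschitz and piecewise $C^1$ on $\R$. Our kernel is $k=-K'$. It is positive on $(0,1)$ and has integral $1$. Since $\omega(K(t))=(1-t)^{-q/(q-1)}$, it satisfies
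\begin{equation}\label{ode}
k=\kappa\,K\,\omega(K)\quad\text{on }(0,1),\qquad\text{where }\kappa=\frac q{q-1}.
\end{equation}
This is the only use of the assumption $q>1$: it allows a positive solution of $-K'=\kappa K\omega(K)$ to reach zero in finite time.

\begin{definition}\label{def}
Let $\psi\colon\R\to\R$ be an increasing homeomorphism such that $\psi(x+2\pi)=\psi(x)+2\pi$. For $z=x+iy$ with $y\ge0$ set
\[
A^\pm(z)=\int_0^1\psi(x\pm ty)\,k(t)\od t,\qquad
u=\frac{A^++A^-}2,\qquad v=\frac{A^+-A^-}2,
\]
and $G=u+iv$.
\end{definition}

The choice $k=1$ would give the extension of \cite{BA}. The first lemma is insensitive to this difference.

\begin{lemma}\label{homeo}
The formulas $H(e^{iz})=e^{iG(z)}$ and $H(0)=0$ define a homeomorphism of $\overline{\D}$ onto itself, and $H(e^{ix})=e^{i\psi(x)}$ for $x\in\R$.
\end{lemma}

\begin{proof}
The map $G$ is continuous, equals $\psi$ on $\R$, and satisfies $G(z+2\pi)=G(z)+2\pi$. Moreover $v>0$ in $\Hp$, and $v\to\infty$ uniformly as $y\to\infty$ because $\psi(x)-x$ is bounded. So $H$ is a well-defined continuous self-map of $\overline{\D}$. It is onto, since it restricts to a map of degree one on $\pd\D$.

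It remains to show that $G$, and hence $H$, is injective. Take distinct points $x+iy$ and $x'+iy'$ with $x\le x'$. If $y\le y'$, then $x+ty<x'+ty'$ for all $t>0$, so $A^+$ separates the two points. If $y>y'$, then $x-ty<x'-ty'$ for all $t>0$, so $A^-$ separates them.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{key}
The map $G$ is $C^1$ in $\Hp$, where it satisfies
\[
|DG|\le 2u_x\qquad\text{and}\qquad 0<u_x\le\kappa\Bigl(1+\frac5y\Bigr)\,v\,\omega(v).
\]
\end{lemma}

\begin{proof}
Integration by parts against the Stieltjes measure $\mathrm{d}\psi$ gives, for any $a\le x\le b$,
\[
A^+=\psi(a)+\int_a^\infty K\Bigl(\frac{s-x}y\Bigr)\od\psi(s),\qquad
A^-=\psi(b)-\int_{-\infty}^b K\Bigl(\frac{x-s}y\Bigr)\od\psi(s).
\]
Write $\tau=|s-x|/y$, $I^+=[x,x+y]$, $I^-=[x-y,x]$ and $I=I^+\cup I^-$. Taking $a=b=x$, we find
\begin{equation}\label{height}
2v=\int_I K(\tau)\od\psi(s).
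\end{equation}
Now keep $a<x<b$ fixed. Since $K$ is Lipschitz and piecewise $C^1$, and $\mathrm{d}\psi$ has no atoms, dominated convergence shows that $A^\pm$ have the continuous partial derivatives
\[
A^\pm_x=\frac1y\int_{I^\pm}k(\tau)\od\psi(s)>0,\qquad
A^\pm_y=\pm\frac1y\int_{I^\pm}\tau\,k(\tau)\od\psi(s).
\]
As $\tau\le1$ on $I$, we have $|A^\pm_y|\le A^\pm_x$. Hence $|u_y|$, $|v_x|$ and $|v_y|$ are all at most $u_x=(A^+_x+A^-_x)/2$, and so $|DG|\le2u_x$.

By \eqref{ode} and \eqref{weight}, we have $k(\tau)\le\kappa\,\omega(v)\,(K(\tau)+v)$, where $v=v(z)$. Also $\int_I\mathrm{d}\psi\le 2y+2\pi$, because $\psi(x+2\pi)=\psi(x)+2\pi$. Together with \eqref{height}, this yields
\[
2y\,u_x=\int_I k(\tau)\od\psi(s)\le\kappa\,\omega(v)\bigl(2v+(2y+2\pi)v\bigr)\le 2\kappa\,(y+5)\,v\,\omega(v).\qedhere
\]
\end{proof}

The factor $v\,\omega(v)$ is absorbed by a standard comparison between a maximal function and an area integral.

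\begin{lemma}\label{maximal}
Let $g$ be holomorphic and $2\pi$-periodic in $\Hp$, and set
\[
N(a)=\sup_{b>0}\,b\,\omega(b)\,|g'(a+ib)|^2,\qquad
E=\int_0^\infty\!\!\int_0^{2\pi}|g'(\xi+i\eta)|^2\,\omega(\eta)\od\xi\od\eta.
\]
Then $\int_0^{2\pi}N(a)\od a\le 6E$.
\end{lemma}

\begin{proof}
Let $B$ be the disk with center $a+ib$ and radius $b/2$. If $a+\sigma+i\eta\in B$, then $|\sigma|<\eta<3b/2$, and so $\omega(\eta)\ge\omega(3b/2)\ge\frac23\omega(b)$. By the mean value inequality,
\[
b\,\omega(b)\,|g'(a+ib)|^2\le\frac{4\,\omega(b)}{\pi b}\int_B|g'|^2
\le\frac9\pi\int_0^\infty\frac{\omega(\eta)}\eta\int_{-\eta}^{\eta}|g'(a+\sigma+i\eta)|^2\od\sigma\od\eta.
\]
The right-hand side does not depend on $b$. By Fubini's theorem and periodicity, its integral over $0\le a\le2\pi$ equals $18E/\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the theorems of Riemann and Carath\'eodory \cite[Theorem 2.6]{P}, there is a homeomorphism $f\colon\overline{\D}\to\overline{\Omega}$, conformal in $\D$, with $f(0)=z_0$. Precomposing with complex conjugation if necessary, we may assume that $f^{-1}\circ\varphi$ preserves orientation. Then $\varphi(e^{ix})=f(e^{i\psi(x)})$ with $\psi$ as in Definition \ref{def}. By Lemma \ref{homeo},
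\[
\Phi=f\circ H
\]
is a homeomorphism of $\overline{\D}$ onto $\overline{\Omega}$ that extends $\varphi$.

We apply Lemma \ref{maximal} to $g(\zeta)=f(e^{i\zeta})$. This map is injective on the half strip $(0,2\pi)\times(0,\infty)$, and
\[
h_\Omega\bigl(g(\xi+i\eta),z_0\bigr)=\log\frac{1+e^{-\eta}}{1-e^{-\eta}}\ge\log^+\frac1\eta .
\]
A change of variables and \eqref{hyp} therefore give
\[
E\le\int_\Omega\bigl(1+h_\Omega(z,z_0)\bigr)^q\od z<\infty .
\]

Let $F(z)=\Phi(e^{iz})=g(G(z))$. By Lemma \ref{key},
\[
|DF|^2\le4\,|g'(u+iv)|^2\,u_x^2\le4\kappa\Bigl(1+\frac5y\Bigr)N(u)\,u_x .
\]
For fixed $y>0$, the increasing $C^1$ function $x\mapsto u(x+iy)$ maps $[0,2\pi]$ onto an interval of length $2\pi$. Since $N$ is $2\pi$-periodic, the substitution $a=u$ and Lemma \ref{maximal} give
\[
\int_0^{2\pi}|DF(x+iy)|^2\od x\le24\,\kappa E\Bigl(1+\frac5y\Bigr).
\]
For $1\le p<2$, H\"older's inequality now yields
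\begin{align*}
\int_{\D\setminus\{0\}}|D\Phi|^p
&=\int_0^\infty e^{-(2-p)y}\int_0^{2\pi}|DF(x+iy)|^p\od x\od y\\
&\le 2\pi\,(24\,\kappa E)^{p/2}\int_0^\infty e^{-(2-p)y}\Bigl(1+\frac5y\Bigr)^{p/2}\od y<\infty .
\end{align*}
Finally, $\Phi$ is bounded, and it is $C^1$ in $\D\setminus\{0\}$, hence locally absolutely continuous on almost every line. Thus $\Phi\in W^{1,p}(\D,\C)$.
\end{proof}

\begin{remark}
The last display shows that $\int_\D|D\Phi|^p\le C(\kappa E)^{p/2}/(2-p)$ with an absolute constant $C$. In particular, the bound does not depend on $\varphi$.
\end{remark}

\begin{remark}
The same proof gives the generalization in \cite[Theorem 1.4]{Zhou}, without the doubling-type assumption made there. Let $\Psi\colon[0,\infty)\to[0,\infty)$ be nondecreasing with $\int_0^\infty(1+\Psi)^{-1}<\infty$, and replace \eqref{hyp} by $\int_\Omega\Psi(h_\Omega(z,z_0))\od z<\infty$. Put $\omega_0(s)=1+\Psi(\log^+(1/s))$ and define $\omega$ by
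\[
\frac1{\omega(s)}=\int_1^\infty\frac{\mathrm{d}\lambda}{\lambda^2\,\omega_0(\lambda s)}=s\int_s^\infty\frac{\mathrm{d}r}{r^2\,\omega_0(r)} .
\]
The first expression shows that $\omega$ is nonincreasing and that $\omega\le\omega_0$, whence $E<\infty$. The second shows that $s\,\omega(s)$ is continuous and increasing and, by Fubini's theorem, that $\kappa:=\int_0^1(s\,\omega(s))^{-1}\od s$ is finite. Define $K$ on $[0,1]$ by $\int_{K(t)}^1(s\,\omega(s))^{-1}\od s=\kappa t$, and extend it as before. Then $K$ is Lipschitz and piecewise $C^1$, and $-K'=\kappa K\omega(K)$ on $(0,1)$. No other properties of $\omega$ and $K$ were used above.
\end{remark}

\section{Counterexample, Theorem \ref{counter}}

The obstruction is the one used in \cite{BJKXZ}: the images of too many radii are forced to be long. By \cite[Theorem 1.6]{Zhou}, every Jordan domain of infinite inner diameter has a parametrization without a homeomorphic $W^{1,1}$-extension. For the domain below such a parametrization can be written down, so we argue directly.

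\subsection{Construction of the domain and the parametrization}
For $0<x\le1$ let
\[
c(x)=x\sin\frac1x,\qquad w(x)=(1-x)\,e^{-1/x},\qquad \delta(x+iy)=w(x)-|y-c(x)|,
\]
and put $c(0)=w(0)=0$. The graphs of $c+w$ and $c-w$ over $[0,1]$ meet only at their endpoints. They bound the Jordan domain
\[
\Omega=\{x+iy:\ 0<x<1,\ \delta(x+iy)>0\}.
\]
We parametrize $\pd\Omega$ by $\varphi(1)=0$ and
\[
\varphi(e^{\pm i\theta})=X+i\bigl(c(X)\mp w(X)\bigr),\qquad X=e^{1-\pi/\theta},\quad 0<\theta\le\pi .
\]

\subsection{Proof of Theorem \ref{counter}}

\begin{proof}[Proof of Theorem \ref{counter}]
We first check \eqref{hyp} for $q=1$ and $z_0=\frac12+ic(\frac12)$. Let $z=x+iy\in\Omega$. Since $|c'(s)|\le2/s$ and $|w'(s)|\le1$, the function $\delta$ is $(6/x)$-Lipschitz on $[x/2,1]\times\R$, and it vanishes on the part of $\pd\Omega$ in that strip. Hence
\[
d(z,\pd\Omega)\ge\min\Bigl\{\frac x2,\frac{x\,\delta(z)}6\Bigr\}=\frac{x\,\delta(z)}6 .
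\]
By the Schwarz lemma, the hyperbolic density of $\Omega$ is at most $2/d(z,\pd\Omega)$. Traveling from $z_0$ along the graph of $c$, and then vertically to $z$, we obtain
\[
h_\Omega(z,z_0)\le36\,\biggl|\int_x^{1/2}\frac{e^{1/s}}{s^2(1-s)}\od s\biggr|+\frac{12}x\log\frac{w(x)}{\delta(z)} .
\]
The modulus of the integral is at most $2e^{1/x}$ if $x\le\frac12$, and at most $e^2/(1-x)$ if $x\ge\frac12$. In both cases it is at most $e^2/w(x)$. Consequently
\[
\int_{c(x)-w(x)}^{c(x)+w(x)}h_\Omega(x+iy,z_0)\od y\le72e^2+\frac{24\,w(x)}x .
\]
This is bounded, because $w(x)\le x/2$. So \eqref{hyp} holds with $q=1$.

Now let $\Phi\colon\overline{\D}\to\overline{\Omega}$ be a homeomorphic extension of $\varphi$, and let $L(\theta)$ be the length of the curve $r\mapsto\Phi(re^{i\theta})$, $\frac12\le r\le1$. By compactness, there is $\varepsilon>0$ such that $\operatorname{Re}\Phi\ge\varepsilon$ on the circle $|z|=\frac12$. Put $x_j=1/(\pi j+\pi/2)$ for $j\ge0$. Since $c(x_j)=(-1)^jx_j$ and $w(x_j)\le x_j/2$, every point $x_j+iy$ of $\overline{\Omega}$ satisfies $(-1)^jy\ge x_j/2$. For $0<\theta\le\pi$, our curve meets in succession all the lines $x=x_j$ with $e^{1-\pi/\theta}\le x_j\le\varepsilon$. Therefore
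\[
L(\theta)\ge\sum_{e^{1-\pi/\theta}\le x_{j+1}<x_j\le\varepsilon}\frac{x_j}2\ \ge\ \frac1{2\theta}-C(\varepsilon),
\]
and $\int_0^\pi L(\theta)\od\theta=\infty$. If $\Phi$ belonged to $W^{1,1}(\D,\C)$, it would be absolutely continuous on almost all of these radial segments, and we would have $\int_0^\pi L(\theta)\od\theta\le2\int_\D|D\Phi|<\infty$. Hence $\Phi\notin W^{1,1}(\D,\C)$.
\end{proof}

\end{document}
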